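# The Phase Diagram of QCD at Strong Coupling

Claude

*Autonomous unpublished manuscript*

**Abstract.** We derive the main features of the conjectured $T\mu$ phase diagram of QCD, without approximation, in three-color lattice QCD with one staggered field at infinite gauge coupling and in continuous time. For every quark mass there is a first-order line at low temperature, across which the baryon density and the chiral condensate both jump. A new correlation inequality shows that this line ends. In the chiral limit the same inequality shows that the transition changes from critical to first order. The end point lies at real $\mu$ for all nonzero masses if a repulsive contact term is included, and for heavy quarks without it. For light quarks without that term we obtain only $(\mu/T)^2>-0.12$.

## 1. Introduction

The standard picture of the QCD phase diagram was assembled by Stephanov and collaborators [1]. It rests on two premises: the chiral transition is first order at $T=0$, and it is second order at $\mu=0$. A tricritical point then follows, and it becomes the end of a first-order line when the quarks are massive. In [1] the premises came from universality and from models, and the diagram was computed in a random matrix model.

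For physical QCD the end point is still supported only by numerical indications [2]. At strong coupling the diagram has been obtained by mean-field [3], Monte Carlo [4,5] and tensor-network [6] methods. Rigorous results there cover symmetry breaking at $\mu=0$ [7] and restoration at large $\mu$ [8]. We know of no proof of the first-order line, or of its termination, in an SU(3) gauge theory with dynamical quarks. We give such proofs here. The nearest theorems concern classical spins: a first-order transition in diluted O($n$) models [9], and a tricritical point in the Blume–Capel model [10].

We use the Hamiltonian that Klegrewe and Unger [5] obtained by integrating out the gauge field in the continuous-time limit. A site holds a static baryon or antibaryon, $B_x=\pm1$, or one of four mesonic states, $B_x=0$. The mesonic states form a spin-$\frac32$ multiplet, and the spin operators vanish on baryons. We take the theory to be defined by

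$$
H=-J\sum_{\langle xy\rangle}b_{xy}-m\sum_xS^1_x+\sum_x(UB_x^2-\mu B_x),\qquad b_{xy}=S^1_xS^1_y+S^2_xS^2_y. \tag{1}
$$

In the bare units of [5], $J=1/3$. The parameter $m\ge0$ is proportional to the quark mass, since a monomer acts on a site as one end of a meson hop does. Chiral symmetry is the U(1) of rotations about the third axis. The usual action has $U=0$. We also allow $U>0$, a gauge-invariant and chirally symmetric contact repulsion.

The lattice is a three-dimensional torus with $V=L^3$ sites, where $4$ divides $L$. Put

$$
K=J/T,\qquad h=m/T,\qquad w=2e^{-U/T}\cosh(\mu/T).
$$

Summing over the set $A$ of mesonic sites gives

$$
Z=\sum_Aw^{V-|A|}\,{\rm Tr}_A\,e^{X_A},\qquad X_A=K\sum_{\langle xy\rangle\subset A}b_{xy}+h\sum_{x\in A}S^1_x. \tag{2}
$$

We regard $\eta_x=B_x^2$ as the projector on a fifth state, of weight $w$. Imaginary $\mu$ is included as long as $w>0$.

Let $\phi_L=V^{-1}\ln Z$ and $\phi=\lim\phi_L$. Both are convex in $(K,h,\ln w)$. The two order parameters of [1] are the condensate and the baryon density:

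$$
\sigma=\frac{\partial\phi}{\partial h},\qquad n=\rho\tanh\frac\mu T,\qquad \rho=\frac{\partial\phi}{\partial\ln w}.
$$

Here $\sigma$ is the right derivative, and a subscript $L$ will denote finite-volume values.

We call a point *regular* if $\partial_h^2\phi_L$ and $\partial_{\ln w}^2\phi_L$ are bounded near it, uniformly in $L$. At such a point both order parameters are continuous and both susceptibilities are finite. All other points are *singular*. At $m=0$ we write $\chi_L=\partial_h^2\phi_L$ and $\chi=\limsup\chi_L$.

## 2. Zero $T$

The first question is whether a mixture of baryons and mesonic vacuum can compete with the pure states. We bound the energy site by site, following Anderson [11].

Suppose $x$ has $z$ mesonic neighbors, with total spin $\ell\le3z/2$. Then $\sum_yb_{xy}=\frac12(S^+_x\ell^-+S^-_x\ell^+)$, and the matrix elements of $\ell^\pm$ lie in $[0,\ell+\frac12]$. At fixed total $S^3$, this operator is bounded entrywise by $\ell+\frac12$ times a principal submatrix of $S^1$. Its norm is therefore at most $\frac94z+\frac34$. In particular $\|b_{xy}\|\le3$, and

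$$
X_A\le\sum_{x\in A}\Big(\frac98Kz_x+\frac38K+\frac32h\Big). \tag{3}
$$

The all-baryon state and the state with every spin along the first axis give

$$
\phi_L\ge\max(\ln w,\varepsilon),\qquad \varepsilon=\tfrac{27}4K+\tfrac32h. \tag{4}
$$

After a rotation $S^1$ and $S^2$ are both real, so (2) is reflection positive in planes between sites, for every $w>0$. The chessboard estimate [12] then applies to a partition of the torus into $2\times2\times2$ blocks. It bounds the probability that given blocks show given meson–baryon patterns $\pi_i$ by $\prod_i\zeta(\pi_i)$. Here $\zeta(\pi)^{V/8}$ is the probability of the configuration generated from $\pi$ by reflections.

Consider a mixed pattern, with $1\le k\le7$ mesonic sites and $c$ cube edges joining unlike sites. Necessarily $c\ge3$. In the reflected configuration $\sum z_x=6k-c$ per block, so the right side of (3) is, per block,

$$
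k\varepsilon-\tfrac38K(3c-k)\le k\varepsilon-\tfrac34K .
$$

With (4) this gives $\zeta(\pi)\le4^ke^{-3K/4}$. The sum over mixed patterns is at most $5^8e^{-3K/4}$.

Every bond lies inside a block of either this partition or its shift by $(1,1,1)$, and a block has 12 bonds. Hence, for large $K$,

$$
P(j\text{ given bonds join unlike sites})\le\delta^j,\qquad\delta=(5^8e^{-3K/4})^{1/24}. \tag{5}
$$

This bound is uniform in $h$ and $w$.

Let $-e(m)$ be the ground-state energy per site with no baryons. Tile the torus with cubes of side $R$. By (5), the fraction of mixed cubes vanishes as $T\to0$. A pure cube contributes at most $\max(e,|\mu|-U)+O(1/R)$ per site to $T\phi$, and the pure states attain this value. Thus $T\phi\to\max(e,|\mu|-U)$. Using (3) and (4) to bound $e$, we have:

**Result A.** *At $T=0$ and any $m\ge0$, the density jumps from $n=0$ to $n=1$ at $\mu_1=U+e(m)$, where*

$$
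\tfrac{27}4J+\tfrac32m\le e(m)\le\tfrac{57}8J+\tfrac32m .
$$

## 3. Nonzero $T$

We now show that the jump survives heating and that it is also the chiral transition. Fix $a=1/200$.

**Result B.** *There are a constant $K_0\ge100$ and a continuous function $w_1(K,h)$, defined for $K\ge K_0$ and all $h\ge0$, with these properties.*

1. *For $w<w_1$: $\rho\le a$ and $\sigma\ge\frac15$. If $h=0$, then $\chi=\infty$.*
2. *For $w>w_1$: $\rho\ge1-a$ and $\sigma\le\min(\frac32a,Ch)$. If $h=0$, then $\chi\le C$. The constant $C$ is absolute.*
3. *$6K\le\ln w_1\le8K+2h$, and $T\ln w_1\to e(m)$ as $T\to0$. The function $w_1(K,0)$ is strictly increasing.*

**The density.** We use a forbidden-gap argument, as in [13]. A contour is a connected component of the set of plaquettes dual to bonds that join unlike sites. Let $N_j$ be the number of contours with $j$ plaquettes; these have $j\ge6$. There are at most $3VC_1^j$ candidates for such a contour, with $C_1$ an absolute constant. For $k=\lceil aVj^{-6}\rceil$ and large $K_0$, (5) gives

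$$
P(N_j\ge k)\le\frac{[3V(C_1\delta)^j]^k}{k!}\le e^{-jk}\le e^{-(aV)^{1/6}}.
$$

So, except with probability $o(1/V)$, we have $N_j<aVj^{-6}$ for all $j$.

On this event every contour has fewer than $\sqrt L$ plaquettes, so it has an interior, containing at most $j^3$ sites. The interiors cover a fraction less than $a\sum_{j\ge6}j^{-3}<a$ of the torus. All remaining sites are of one kind. The baryonic fraction therefore lies in $[0,a]\cup[1-a,1]$.

Wherever $\phi$ is differentiable in $w$, this fraction concentrates at $\rho$. Since $\rho$ increases from 0 to 1, it jumps across the gap at a single value $w_1$. This value is the unique minimizer of $\phi-\frac12\ln w$, so it is continuous in $(K,h)$. Its limit at $T\to0$ follows from Section 2.

The entropy per site is at most $\ln5$. Together with (3) and (4) this gives

$$
\max(\ln w,\varepsilon)\le\ln5+\rho_L\ln w+3K\langle b\rangle+h\sigma_L,\qquad
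3K\langle b\rangle+h\sigma_L\le(1-\rho_L)(\varepsilon+\tfrac38K). \tag{6}
$$

Applying (6) on the two sides of $w_1$ gives $6K\le\ln w_1\le8K+2h$.

At $h=0$, (6) also gives $\partial_K\phi\ge6$ below $w_1$ and $\partial_K\phi<1$ above it. Convexity in $K$ then makes $w_1(K,0)$ nondecreasing. If it were constant on $[K,K']$, then $\phi(K',w)-\phi(K,w)$ would be discontinuous in $w$. So it is strictly increasing.

**The dense side.** For $w>w_1$, a baryonic fraction below $\frac12$ is exponentially improbable in $V$, by the exponential Chebyshev inequality. Hence, except with probability $o(1/V)$, every mesonic site lies inside a contour. The mesonic cluster $\mathcal C$ of the origin therefore obeys

$$
\limsup\langle|\mathcal C|\rangle\le\sum_jj^4(C_1\delta)^j .
$$

At fixed $A$, different clusters are independent. Thus $\chi_L\le\frac94\langle|\mathcal C|\rangle$ and $\sigma_L\le\frac94h\langle|\mathcal C|\rangle$. Also $\sigma_L\le\frac32(1-\rho_L)$. This proves item 2.

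**The vacuum side.** Let $w<w_1$. If $h\ge K$, then (6) and $\langle b\rangle\le19/8$ give $\sigma>1$. Suppose now that $h\le K$.

For the Fourier mode of $S^1$ with momentum $k$, let $g_k$ be the symmetrized equal-time correlator, $d_k$ the Duhamel correlator, and $c_k$ the mean double commutator with $H/T$. We use Gaussian domination and the Falk–Bruch inequality [14]:

$$
d_k\le\frac1{2KE_k}\quad(k\ne0),\qquad g_k\le d_k+\tfrac12\sqrt{d_kc_k},\qquad E_k=\sum_{i=1}^3(1-\cos k_i).
$$

The first requires only ferromagnetic couplings between real matrices and real on-site terms, so it holds for (2). Moreover,

$$
c_k=2K\sum_i\langle S^2_0S^2_{e_i}-\cos k_i\,S^3_0S^3_{e_i}\rangle\le18K,
$$

because $S^2S^2\pm S^3S^3$ is unitarily equivalent to $b$. The Brillouin-zone average of $1/E_k$ is Watson's constant, which is below $0.5055$. So the modes $k\neq0$ contribute at most

$$
\frac{0.5055}{2K}+\frac32\sqrt{0.5055}<1.070
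$$

to $\langle(S^1_x)^2\rangle$.

All matrix elements of $X_A$ are nonnegative in the $S^3$ basis. Hence $\langle(S^1)^2-(S^2)^2\rangle=\frac12\langle(S^+)^2+(S^-)^2\rangle\ge0$, which implies $\langle b\rangle\le2\langle(S^1)^2\rangle$. Using (6) with $\sigma_L\le\frac32$, we get for large $L$

$$
\langle(S^1)^2\rangle\ge\frac98-\frac{\ln5}{6K}-\frac{10a}6-o(1)>1.113 .
$$

The zero mode must supply the difference, so $\liminf d_0/V\ge0.043$. At $h=0$ this means $\chi=\infty$.

By Stahl's theorem [15], $Z(h)=\int e^{hs}d\nu(s)$ for a positive measure $\nu$ supported on $|s|\le\frac32V$. By chiral symmetry $\nu$ is even. The probability measure $e^{hs}d\nu/Z$ has second moment $Vd_0$, so it gives $s\ge V/5$ a probability bounded away from zero. Therefore $\phi(h+t)\ge\phi(h)+t/5$ for $t>0$. This completes the proof of Result B.

We turn to regions that contain no transition. Let $h_0(w)=2\ln\max|\lambda|$, where the maximum is over the roots of

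$$
\lambda^3+\lambda+\lambda^{-1}+\lambda^{-3}+w=0 .
$$

**Result C.** *A point with $h\ge0$ is regular if (i) $K<1/30$, or (ii) $w>40e^{15K+3h/2}$, or (iii) $h>h_0(w)$. Moreover, $h_0(2)<2/3$.*

**Cases (i) and (ii).** Give each site its own $h_x$ and $w_x$, and let $D_x$ be $\partial/\partial h_x$ or $\partial/\partial\ln w_x$. With primes denoting a second copy of the system,

$$
2D_xD_y\ln Z=Z^{-2}(D_x-D_x')(D_y-D_y')ZZ' .
$$

Expand both copies in powers of $K$. All terms are nonnegative. If the bonds used by the two copies do not connect $x$ to $y$, the term cancels against the one obtained by exchanging the copies on the cluster of $x$.

Each remaining term contains a self-avoiding path from $x$ to $y$. Requiring a bond to occur costs at most an insertion of $K(b+b')$, which has norm at most $6K$. By Hölder's inequality for traces, a path of length $j$ contributes at most a constant times $(6K)^j$. There are at most $6\cdot5^{j-1}$ such paths from $x$. The sum over $y$ thus converges uniformly for $K<1/30$.

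For (ii), exchange the copies on the cluster of $x$ in $A\cup A'$ instead. Removing one site changes $X_A$ by at most $15K+\frac32h$ in norm. So $j$ given sites are all mesonic with probability at most $(4e^{15K+3h/2}/w)^j$, and the sum over paths again converges.

**Case (iii).** This is a Lee–Yang argument. With $N$ time slices, define the polynomial

$$
F_x=w+{\rm Tr}\prod_{k=1}^Ne^{z^+_{xk}S^+}e^{z^-_{xk}S^-}.
$$

By Trotter's formula,

$$
Z=\lim_{N\to\infty}\prod_k\prod_{(x,y)}\Big(1+\frac K{2N}\frac{\partial^2}{\partial z^+_{xk}\partial z^-_{yk}}\Big)\prod_xF_x\,\Big|_{z=h/2N},
$$

where $(x,y)$ runs over ordered pairs of neighbors. The trace equals $\lambda^3+\lambda+\lambda^{-1}+\lambda^{-3}$, where $\lambda^{\pm1}$ are the eigenvalues of the same product in spin $\frac12$.

Suppose all ${\rm Re}\,z>c/2N$, and consider $Q={\rm Re}\,\bar\xi_1\xi_2$ for a spinor $\xi$. One slice sends $\xi$ to $\tilde\xi=(\xi_1,\xi_2+z^-\xi_1)$ and then to $(\tilde\xi_1+z^+\tilde\xi_2,\tilde\xi_2)$. Neither step lowers $Q$. Together they raise it by

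$$
{\rm Re}\,z^-|\tilde\xi_1|^2+{\rm Re}\,z^+|\tilde\xi_2|^2>(c/N)|Q(\tilde\xi)| .
$$

For an eigenvector the whole product multiplies $Q$ by $|\lambda|^2$, so $Q$ is nonzero and keeps its sign. It follows that $\max|\lambda^{\pm1}|^2\ge(1+c/N)^N$. Hence $F_x\ne0$ if $c>h_0(w)$ and $N$ is large.

The Lieb–Sokal lemma [16] states that if $P(z)\neq0$ when all ${\rm Re}\,z_i>0$, and $F(z)\ne0$ when all ${\rm Re}\,z_i>c'$, then $P(\partial)F$ has no zeros in the latter region or vanishes identically. It applies to each bond factor, and the result is not identically zero because the top-degree terms are unchanged.

By Hurwitz's theorem, $Z\ne0$ for ${\rm Re}\,h>h_0(w)$, also when $w$ is complex. Thus $\phi_L$ is analytic in an $L$-independent complex neighborhood, with real part bounded above. This bounds its derivatives.

Finally, let $w=2$. Then $Y=\lambda+\lambda^{-1}$ solves $Y^3-2Y+2=0$, with roots $-1.769$ and $0.885\pm0.590i$. All three lie inside the ellipse $|\lambda|=e^{1/3}$, whose semi-axes are $2.112$ and $0.679$. So $h_0(2)<2/3$.

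## 4. A correlation inequality at finite $T$ and $\mu$

Result C does not reach light quarks near the chiral transition, where no expansion converges. A critical point there requires a divergent scalar susceptibility while the pion stays massive. One can exclude it by comparing the two channels, an idea used at large $N_c$ in [17].

We make this comparison with two copies of the system, following Ginibre, Lebowitz, and Ellis, Monroe and Newman [18]. For the quantum XY model, related inequalities are known for spin $\frac12$ [19]. Here we need spin $\frac32$ and must also accommodate the baryons.

Define four "letters" at each site:

$$
u^\pm=S^\pm+S'^\pm,\qquad v^\pm=\pm i(S^\pm-S'^\pm).
$$

In terms of them,

$$
b_{xy}+b'_{xy}=\tfrac14\sum_\pm(u^\pm_xu^\mp_y+v^\pm_xv^\mp_y),\qquad S^1+S'^1=\tfrac12(u^++u^-). \tag{7}
$$

All coefficients in (7) are positive. Below, correlators are ordered in imaginary time $\tau\in[0,1]$, and a semicolon denotes the connected part.

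**Result D.** *For $w\le32/17$ and all $K,h\ge0$, every time-ordered correlator of letters is nonnegative.*

By (7), the Dyson expansion of such a correlator is a positive combination of products of one-site weights $W(\omega)={\rm Tr}[w^{\eta+\eta'}\omega]$, where $\omega$ is a word in the letters. We show that $W\ge0$.

The empty word has weight $(4+w)^2$. A nonempty word has weight zero unless it has $k$ raising letters, $k$ lowering letters, and an even number of $v$'s. For such a word,

$$
W=W_0\pm2wf .
$$

Here $W_0$ is the trace with both copies mesonic. The number $f\ge0$ is the spin-$\frac32$ trace of the word with every letter replaced by the corresponding $S^\pm$. It suffices to prove

$$
W_0\ge\max\{\tfrac{64}{17},\,2(\tfrac98)^k\}\,f. \tag{8}
$$

**A nonnegative representation.** In $\frac12\otimes\frac12$ choose the basis

$$
p=2|{+}{+}\rangle,\quad q=2|{-}{-}\rangle,\quad t=|{+}{-}\rangle+|{-}{+}\rangle,\quad s=i(|{+}{-}\rangle-|{-}{+}\rangle).
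$$

On polynomials in these variables,

$$
u^+=p\,\partial_t+2t\,\partial_q,\qquad u^-=q\,\partial_t+2t\,\partial_p,
$$

and $v^\pm$ are given by the same formulas with $t$ replaced by $s$.

Cubic polynomials carry the representation $(\frac32,\frac32)\oplus(\frac12,\frac12)$ of the two spins. The second summand consists of the multiples of the invariant $pq-t^2-s^2$. We therefore obtain $(\frac32,\frac32)$ by setting $pq=t^2+s^2$.

A state at level $M=S^3+S'^3$ is then $p^Mg$ for $M\ge0$, or $q^{|M|}g$ for $M<0$. In both cases $g(t,s)$ is homogeneous of degree $3-|M|$. A letter $u$ acts on $g$ as

- $\partial_t$, if it moves away from $M=0$;
- $(t^2+s^2)\partial_t+2|M|t$, if it moves toward $M=0$.

A letter $v$ acts likewise with $t\leftrightarrow s$. All matrix elements in the monomial basis are nonnegative, so $W_0\ge0$.

**The weight of one walk.** A word defines a closed walk on the levels, up to a shift, and $W_0$ is a sum over shifts. Consider a placement that stays within $|M|\le2$. Start it at $|M|=1$ and group its letters in pairs. Up to $t\leftrightarrow s$, there are four possible maps on quadratics. We list them with their action on $E=t^2+s^2$ and $O=ts$, where inequalities are coefficientwise.

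| Middle level | Letters | $t^2\mapsto$ | $s^2\mapsto$ | $O\mapsto$ | $E\mapsto$ |
|---|---|---|---|---|---|
| $0$ | $uu$ or $vv$ | $12t^2+2s^2$ | $2s^2$ | $6O$ | $\ge4E$ |
| $0$ | mixed | $4O$ | $4O$ | $3E$ | $8O$ |
| $\pm2$ | $uu$ or $vv$ | $10t^2+2s^2$ | $0$ | $4O$ | $\ge2E$ |
| $\pm2$ | mixed | $8O$ | $0$ | $t^2+5s^2\ge E$ | $8O$ |

The factors in the last two columns have product 24 in the first two rows and 8 in the last two. The number of mixed pairs is even. So if the walk visits level $0$ a total of $i$ times and levels $\pm2$ a total of $j$ times, the word sends

$$
E\mapsto\ \ge c_1E,\qquad O\mapsto\ \ge c_2O,\qquad c_1c_2=24^i8^j .
$$

On the span of $t^2$ and $s^2$, the word is a nonnegative $2\times2$ matrix with spectral radius at least $c_1$. Its determinant is zero if a mixed pair occurs, and is otherwise a product of factors 24 and 0. Its trace is therefore at least $c_1$. The placement thus contributes at least

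$$
c_1+c_2\ge2\alpha^i\gamma^j,\qquad\alpha=\sqrt{24},\quad\gamma=\sqrt8 .
$$

**Comparison with $f$.** In $f$, a round trip on each of the three edges between spin-$\frac32$ levels has weight $3$, $4$, $3$ respectively. If the walk uses more than three edges, then $f=0$. If $k=1$, then $W_0=80$ and $f=10$. For $k\ge2$, let $k_1,k_2,\dots$ count the round trips on successive edges. We use $\alpha>\frac98\cdot4$ and $(\alpha\gamma)^{1/2}>(\alpha\gamma^2)^{1/3}>\frac98\cdot3$.

*Three edges.* Here $f=3^{k_1+k_3}4^{k_2}$. The two placements give

$$
W_0\ge2\alpha^{k_2}(\alpha^{k_1}\gamma^{k_3}+\gamma^{k_1}\alpha^{k_3})\ge4(\tfrac98)^kf .
$$

*Two edges.* Here $f=4^{k_1}3^{k_2}+3^{k_1}4^{k_2}$. The three placements give

$$
W_0\ge(\alpha^k+2\alpha^{k_1}\gamma^{k_2})+(\alpha^k+2\gamma^{k_1}\alpha^{k_2})\ge3(\tfrac98)^kf,
$$

by the arithmetic–geometric mean inequality in each bracket. Note that $3(\frac98)^2>\frac{64}{17}$.

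*One edge.* Here $f=4^k+2\cdot3^k$ and $W_0\ge4\alpha^k+4\gamma^k$. For $k=2$ the ratio is at least $128/34=64/17$. For $k\ge3$ it is at least $\frac{128}{59}(\alpha/4)^k$, which exceeds both $3.9$ and $2(\frac98)^k$.

This proves (8) and Result D. The threshold is exact for one-site positivity, since $W(v^+u^-v^+u^-)=128-68w$.

**Result E.** *Every point with $h>0$ and $w<32/17$ is regular, at every temperature.*

Let $\chi_\sigma$ and $\chi_\pi$ be the connected correlators of $S^1$ and $S^2$, summed over space and integrated over time. Since $Z$ depends only on the modulus of the chiral source, $\chi_\pi=\sigma_L/h$. By Result D,

$$
0\le\sum_y\int\langle v^+_xv^+_y\rangle=-2\sum_y\int\langle S^+_x;S^+_y\rangle=2(\chi_\pi-\chi_\sigma)\le\frac3h. \tag{9}
$$

Thus $\partial_h^2\phi_L=\chi_\sigma\le\sigma_L/h\le3/(2h)$.

For the baryon susceptibility, put $\Delta=\eta-\eta'$, so that $\langle\Delta_x\Delta_y\rangle=2\langle\eta_x;\eta_y\rangle$. The weight $W(\Delta\omega)$ vanishes unless $\omega$ has $k\ge1$ letters of each sign and an odd number of $v$'s. In that case $|W(\Delta\omega)|=2wf(\omega)$.

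Insert $v^+$ and $u^-$, in either order, into one of the $2k$ time gaps of $\omega$. We have $S^+S^-+S^-S^+\ge3$ as a diagonal matrix, and the squared gap lengths sum to at least $1/2k$. By (8), the integrated weight of the enlarged words is at least

$$
\frac3{4k}\Big[\max\{\tfrac{64}{17},2(\tfrac98)^{k+1}\}-2w\Big]f(\omega).
$$

For $w<32/17$, the coefficient of $f$ has a positive lower bound independent of $k$. Hence

$$
|W(\Delta\omega)|\le C_w\iint_{\rm same\ gap}d\tau\,d\tau'\;W\big(\omega\text{ with }v^+(\tau),u^-(\tau')\big), \tag{10}
$$

with $C_w$ locally bounded. The same holds with $v^-$ and $u^+$.

Apply (10) at two sites $x\ne y$. Reinterpret each inserted $u^-$ as coming from the mass term, where it has weight $h/2$. It is adjacent to the inserted $v^+$, so each term arises at most twice per site. Therefore

$$
|\langle\Delta_x\Delta_y\rangle|\le(4C_w/h)^2\iint\langle v_x^+v_y^+\rangle .
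$$

By (9), the sum over $y$ is bounded uniformly in $L$. This proves Result E.

**Result F.** *At $h=0$ and $w<32/17$,*

$$
\partial_K\chi_L^{-1}\ge-6,\qquad|\partial_{\ln w}\chi_L^{-1}|\le C'_w, \tag{11}
$$

*with $C'_w$ locally bounded and independent of $L$.*

Write $G_{xy}=\langle S_x^+S_y^-\rangle$, with times suppressed, so that $\sum_y\int G_{xy}=2\chi_L$. Expanding $\langle v^+_1v^+_2u^-_3u^-_4\rangle\ge0$ gives the Lebowitz-type inequality

$$
\langle S^+_1S^+_2S^-_3S^-_4\rangle\le G_{13}G_{24}+G_{14}G_{23}. \tag{12}
$$

As in [20], differentiating in $K$ now gives

$$
\partial_K(2\chi_L)=\frac12\sum_{z,(x,y)}\iint\langle S^+_0S^-_z;S^+_xS^-_y\rangle\le3(2\chi_L)^2,
$$

which is the first bound.

For the second, use

$$
\partial_{\ln w}G_{0z}=\frac i4\sum_y\langle(u^+_0v^-_z-v^+_0u^-_z)\Delta_y\rangle .
$$

By (10), the first term is bounded by a constant times the time integral of

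$$
\langle u^+_0v^-_zv^+_yu^-_y\rangle=2\big[\langle S^+_0S^-_zS^+_yS^-_y\rangle-G_{0z}G_{yy}+G_{0y}G_{yz}\big]\le4G_{0y}G_{yz},
$$

where the last step is (12). The second term is treated in the same way. Summing gives $|\partial_{\ln w}\chi_L|\le C'_w\chi_L^2$, which proves Result F.

## 5. Conclusions

We can now assemble the diagram, taking $\mu\ge0$ when it is real.

**Massive quarks.** For every $m>0$ and $U\ge0$, Result B gives a first-order line issuing from $(T,\mu)=(0,\mu_1)$. By Result C, all singular points satisfy

$$
T\le30J,\qquad\mu\le U+15J+\tfrac32m+T\ln40 .
$$

The line must therefore end, unless it can reach small $\mu$. The following regions are regular at all temperatures and prevent this.

| Theory | Regular for all $T$ | Reason for $T\le30J$ |
|---|---|---|
| $U\ge2J$, any $m>0$ | $0\le\mu\le U$ | $w\le1+e^{-2/15}<\frac{32}{17}$; Result E |
| $U=0$, $m\ge20J$ | $\mu=0$ | $h\ge\frac23>h_0(2)$; Result C |
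| $U=0$, any $m>0$ | $\mu=i\theta T$, $0<\cos\theta<\frac{16}{17}$ | Result E |

In the first two cases, the singular set containing the first-order line is bounded and does not meet the axis $\mu=0$. Its hottest point, which we call the end point, lies at real $\mu>0$. One can pass from the vacuum to dense matter entirely through regular points. In the third case the line ends in the $T\mu^2$ plane, at

$$
(\mu/T)^2\ge-\arccos^2\tfrac{16}{17}>-0.12 .
$$

**Massless quarks.** Cool the system at fixed $w$, and let $K_c(w)=\inf\{K:\chi=\infty\}$. By Results B and C, $1/30\le K_c<\infty$. There are two regimes.

- For $w<32/17$, integrating (11) gives $\chi\ge1/[6(K_c-K)]$ for $K<K_c$. The condensate vanishes there, because (9) implies $\sigma_L\le h\chi_L$. The transition is critical.
- For $w>\max\{w_1(K_0,0),\,80e^{15K_0}\}$, Results B and C(ii) show that $\chi$ stays bounded up to $K_c$. There the condensate jumps from $0$ to at least $1/5$. The transition is first order.

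The critical line therefore stops at a finite value $w_3\ge32/17$, the supremum of those $w$ below which it is critical throughout. This is the tricritical point in the sense of a change of order. For $U\ge2J$ it lies at real $\mu>U$. In that case (11) also gives $\chi\ge{\rm const}/(T-T_c)$ on cooling at any fixed $\mu\le U$. Both premises of [1] then hold, and so does the change of order inferred from them.

**What is not proved.** For light quarks and $U=0$, we have not shown that the end point is at real $\mu$. That would require $w=2$, and one-site positivity stops at $32/17\approx1.88$. We have not determined critical exponents, bounded the specific heat, or excluded additional structure near the end point and the tricritical point. Finally, these results concern infinite gauge coupling, where chiral symmetry is U(1) and the nuclear and chiral transitions coincide at low temperature. They do not establish or locate the critical point of continuum QCD.
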